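\documentclass{article}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathbf}
\newcommand{\dm}{{\diamond}}
\newcommand{\BL}{\mathbf{BL}}
\newcommand{\SBL}{\mathbf{SBL}}
\newcommand{\Luk}{\textbf{\L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\NA}[1]{(\mathrm{NA}_{#1})}
\DeclareMathOperator{\lev}{lev}
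\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tp}{top}

\title{Admissible rules in H\'ajek's Basic Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the admissible rules of H\'ajek's Basic Logic $\BL$, the logic of continuous t-norms. Admissibility in $\BL$ turns out to be decidable and $\mathsf{PSPACE}$-complete. The admissible single-conclusion rules have an explicit independent basis, but no finite one, and two further rules give a basis for the multiple-conclusion case. Our starting point is the idea behind the connexive implication of Fazio and St.~John \cite{FS}: elements with the same double negation can be handled separately from that double negation. Applied at every component of an ordinal sum, it allows us to assemble unifiers in $\BL$ from paths in rational polyhedra. We also treat $\SBL$, the least connexive extension of $\BL$.
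\end{abstract}

\section{Introduction}

A rule of inference is \emph{admissible} in a logic if adding it produces no new theorems. In classical logic all such rules are derivable. In intuitionistic logic they are not, and Friedman \cite{Friedman} asked whether they can at least be recognized by an algorithm. Rybakov showed that they can, and that they have no finite basis (see \cite{Rybakov}). An explicit infinite basis was established by Iemhoff \cite{Iemhoff}. Since then, two questions have been standard for any logic with non-derivable admissible rules: is admissibility decidable, and what is a basis?

In mathematical fuzzy logic the central system is H\'ajek's Basic Logic $\BL$ \cite{Hajek}, the logic of all continuous t-norms and their residua \cite{CEGT}. For its three fundamental extensions both questions have been answered. In G\"odel logic and in product logic, every admissible single-conclusion rule is derivable \cite{DW,CM}. For \L ukasiewicz logic $\Luk$, Je\v{r}\'abek gave a geometric criterion for admissibility \cite{J1}, found an explicit basis \cite{J2}, and proved $\mathsf{PSPACE}$-completeness \cite{J3}. Ugolini \cite{Ugolini} proved decidability for the positive fragment of $\Luk$. The logic $\BL$ itself is known to have non-derivable admissible rules \cite{CM}. As far as we know, however, neither a decision procedure nor a basis has been found for it. The present paper provides both.

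The approach comes from connexive logic. Write $\dm x:=\neg\neg x$. Generalizing a construction from \cite{FLP}, Fazio and St.~John \cite{FS} study the operation
\[
x\Rightarrow y:=(x\to y)\wedge(y\to\dm x)
\]
on pointed commutative residuated lattices. They observe that $1\le x\Rightarrow y$ exactly when $x\le y$ and $\dm x=\dm y$, so that $\Rightarrow$ compares elements inside one fibre of $\dm$. They then show that the connexive theses for $\Rightarrow$ amount to a Glivenko property, one of whose axioms says that the remainder $\dm x\to x$ is dense. An element is thus described by two pieces of data which can be treated separately: its double negation, and its position in the fibre.

In $\BL$ the double negation belongs to \L ukasiewicz logic \cite{CT}, where formulas define continuous functions. The position in the fibre is not bound by this continuity, and a formula can change it at one single rational point. Hence some rules admissible in $\Luk$ fail in $\BL$ (Example~\ref{ex:jump}), and the Glivenko translation alone does not describe the admissible rules of $\BL$. We therefore repeat the separation inside the fibre, with a parameter $c$ in place of the constant $0$. Put $\dm_c x:=(x\to c)\to c$. Iterating, we split a unifier into layers, each of which obeys its own geometric constraint. Conversely, any layers obeying these constraints can be assembled into a unifier.

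This leads to the rules in Table~\ref{tab}, where
\[
\chi_p(y):=(y^p\to y^{p+1})\wedge\big((y^{p-1}\to y^p)\to y\big).
\]
\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|ll}
Single conclusion
 & $\NA p$ & $\dm_y x\vee\chi_p(y)\ /\ \dm_y x$ \qquad ($p$ prime)\\
 & (C) & $x\to x^2,\ \ \dm x\vee\neg\big((y\vee\neg y)^3\big)\ /\ x$\\
\hline
Multiple conclusion
 & (W) & $x\vee\neg x\ /\ x,\ \neg x$\\
 & (Z) & $0\ /\ \emptyset$
\end{tabular}
\caption{Basic admissible rules of $\BL$}\label{tab}
\end{table}

\noindent We prove that the upper half of the table is an independent basis for the admissible single-conclusion rules of $\BL$, that the whole table is a basis for all its admissible rules, and that admissibility is $\mathsf{PSPACE}$-complete.

We rely on earlier ideas in two further places. The geometry of a single layer is Je\v{r}\'abek's: anchored polytopes, the search through them in polynomial space, and the \L ukasiewicz rules on which Table~\ref{tab} is modelled all come from \cite{J1,J2,J3}. The analysis of term functions one component at a time, and the use of terms which isolate a component, are familiar from the description of free BL-algebras by Aguzzoli and Bova \cite{AB}. What is new is the characterization of the valuations that arise from unifiers (Lemmas~\ref{lem:nec} and~\ref{lem:suf}), together with its consequences.

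The paper is organized as follows. Section~\ref{sec:prelim} collects the algebraic and geometric background. Section~\ref{sec:main} characterizes admissibility and derives the main results. Section~\ref{sec:further} compares $\BL$ with $\Luk$ and treats the least connexive extension of $\BL$. Section~\ref{sec:concl} lists some remaining questions.

\section{Basic notions and preliminary facts}\label{sec:prelim}

We refer to \cite{GJKO} for residuated lattices and to \cite{Hajek} for $\BL$.

\subsection{BL-algebras}
A \emph{BL-algebra} is a commutative residuated lattice with greatest element $1$ and least element $0$ which satisfies
\[
x\wedge y= x\cdot(x\to y)\qquad\text{and}\qquad (x\to y)\vee(y\to x)=1.
\]
These algebras are the equivalent algebraic semantics of $\BL$. The lattice operations are definable, so we take $\cdot,\to,0,1$ as primitive and put $\neg x:=x\to 0$. We do not distinguish formulas from terms. A formula is \emph{positive} if it does not contain $0$. The logic $\Luk$ is the logic of the BL-algebra $[0,1]$ with $a\cdot b=\max(0,a+b-1)$ and $a\to b=\min(1,1-a+b)$.

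Let $\m S$ be the ordinal sum of $\omega$ copies of $[0,1]$. Its elements are the top $1$ and the pairs $\pr la$ with $l\in\N$ and $a\in[0,1)$, ordered lexicographically, with $0=\pr00$. We agree that $\pr l1=1$. The \emph{level} of an element is given by $\lev\pr la=l$ for $a<1$, and $\lev 1=\infty$. The operations are
\[
\pr la\cdot\pr lb=\pr l{a\cdot b},\qquad \pr la\to\pr lb=\pr l{a\to b},
\]
and
\begin{equation}\label{eq:sum}
x\cdot y=x,\quad x\to y=1,\quad y\to x=x\qquad\text{whenever }\lev x<\lev y.
\end{equation}

\begin{theorem}[See \cite{AM,Montagna}]\label{thm:gen}
A quasi-identity holds in all BL-algebras if and only if it holds in $\m S$.
\end{theorem}

We write $S_l$ for the set of elements of level at least $l$. The \emph{truncation} $\tr_l$ fixes the elements of level at most $l$ and sends all others to $1$. It is an endomorphism of $\m S$.

For a finite set $Y$ and $u\in[0,1]^Y$, let $\pr lu$ be the valuation $y\mapsto\pr l{u(y)}$. Under it, a positive formula $g$ has the value $\pr l{g(u)}$. For $l=0$ this is true of every formula. The point with all coordinates equal to $1$ is denoted by $\one$. For any map $w$ into $[0,1]$ or $\m S$, we put $\tp(w):=w^{-1}(1)$.

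\subsection{Relative double negation}
On $\m S$ we have $\dm=\tr_0$. By Theorem~\ref{thm:gen}, $\dm$ is therefore an endomorphism of every BL-algebra, and we obtain the Glivenko property of \cite{CT}:
\begin{equation}\label{eq:gliv}
\vdash_{\Luk}\varphi\quad\text{iff}\quad\vdash_{\BL}\dm\varphi .
\end{equation}

If the constant $0$ is reinterpreted as an arbitrary element $c$, then $\dm$ becomes $\dm_c$, and the connexive implication becomes $x\Rightarrow_c y:=(x\to y)\wedge(y\to\dm_c x)$. We define the \emph{remainder of $x$ over $c$} as
\[
d_c(x):=\dm_c x\Rightarrow_c(x\vee c).
\]
Since $x\vee c\le\dm_c x$, this equals $\dm_c x\to(x\vee c)$. In particular $d_0(x)=\dm x\to x$.

\begin{lemma}\label{lem:rel}
Let $c,x\in\m S$.
\begin{enumerate}
\item If $\lev x>\lev c$, then $\dm_c x=1$ and $d_c(x)=x$.
\item If $\lev x\le\lev c$, then $\dm_c x=x\vee c$ and $d_c(x)=1$.
\end{enumerate}
\end{lemma}
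\begin{proof}
When the levels differ, the value of $\dm_c x$ is read off from \eqref{eq:sum}. When they agree, use the identity $(a\to b)\to b=a\vee b$ of $[0,1]$. The values of $d_c(x)$ follow.
\end{proof}

\subsection{Rules and admissibility}
A \emph{rule} $\Gamma/\Delta$ is a pair of finite sets of formulas. It is \emph{single-conclusion} if $|\Delta|=1$. It \emph{holds} in an algebra if every valuation sending all of $\Gamma$ to $1$ sends some member of $\Delta$ to $1$. A \emph{unifier} of $\Gamma$ is a substitution which turns all its members into theorems. The rule is \emph{admissible} if every unifier of $\Gamma$ turns some member of $\Delta$ into a theorem. Equivalently, it holds in the free BL-algebra $\m F$ on countably many generators.

A set $R$ of admissible rules is a \emph{basis} if every admissible rule holds in every BL-algebra in which $R$ holds. This is the algebraic form of derivability from $R$ over $\BL$. Bases for single-conclusion rules are defined in the same way. A basis is \emph{independent} if no proper subset is a basis.

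It is convenient to use rules of a special form. A \emph{system} over a finite set $X$ of variables is a set $E$ of equations of the shapes
\[
z=x\cdot y,\qquad z=x\to y,\qquad z=0,\qquad z=1.
\]
A \emph{solution} in $\m A$ is a map $X\to A$ satisfying these equations. For $D\subseteq X$, the \emph{flat rule} $E/D$ holds in $\m A$ if every solution sends some member of $D$ to $1$.

Every rule is equivalent, in every BL-algebra, to a flat rule of linear size with the same number of conclusions: introduce a variable for each subformula. We always assume that $E$ contains an equation $x_0=0$. By Theorem~\ref{thm:gen}, a substitution $\sigma$ is a \emph{unifier} of $E$, that is, a solution in $\m F$, iff $v\circ\sigma$ is a solution in $\m S$ for every valuation $v$ in $\m S$.

\subsection{Anchored polyhedra}
A \emph{polytope} is the convex hull of finitely many rational points of a cube $[0,1]^Y$. A \emph{polyhedron} is a finite, possibly empty, union of polytopes. The \emph{denominator} of a rational point is the least common denominator of its coordinates.

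A \emph{McNaughton function} is a continuous map $[0,1]^Y\to[0,1]$ consisting of finitely many affine pieces with integer coefficients. A \emph{$\Z$-map} is a tuple of such functions. Following \cite{J1}, a polytope is \emph{anchored} if its affine hull contains a point of $\Z^Y$.

\begin{proposition}\label{prop:mcn}
Let $Q,Q'\subseteq[0,1]^Y$ be polyhedra.
\begin{enumerate}
\item The McNaughton functions are exactly the term functions of $[0,1]$. Those with $g(\one)=1$ are given by positive formulas.
\item There is a McNaughton function $g$ with $g^{-1}(1)=Q$.
\item If $Q\cap Q'=\emptyset$, some McNaughton function is $1$ on $Q$ and $0$ on $Q'$.
\item If $Q$ has no integer point, some McNaughton function maps $Q$ into $[\frac13,\frac23]$.
\item If $C$ is a nonempty polytope which is not anchored, there are a prime $p$ and a McNaughton function $g$ with $g(\one)=1$ and $g=1-\frac1p$ on $C$.
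\end{enumerate}
\end{proposition}
\begin{proof}
Item (1) is McNaughton's theorem, with its positive version from \cite{AP}. For (2) see \cite[Ch.~2]{Mundici}. For (3), take a sufficiently high power, with respect to $\cdot$, of the function in (2).

For (4) we use the following fact \cite[Chs.~2--3]{Mundici}. The cube has a regular triangulation in which $Q$ is a union of simplices. If each vertex is assigned a value in $[0,1]$ whose denominator divides that of the vertex, the assignment extends to a McNaughton function affine on each simplex. The vertices in $Q$ have denominators $d\ge2$, and for each such $d$ some fraction $a/d$ lies in $[\frac13,\frac23]$.

For (5), the criterion for integer solvability of linear equations \cite[Ch.~4]{Schrijver} gives an integer linear form which has a constant non-integer value on $C$. Let $p$ be a prime dividing the denominator of this value. Multiplying by a suitable integer and adding another, we make the value $1-\frac1p$. Truncate the result to $[0,1]$. Since $\one\notin C$, we can then take its join with a function which is $0$ on $C$ and $1$ at $\one$.
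\end{proof}

We use the same letter for a McNaughton function and a formula defining it. The formula is chosen positive whenever $g(\one)=1$. A direct calculation in $[0,1]$ shows that the positive formula $\chi_p$ satisfies
\begin{equation}\label{eq:chi}
\chi_p^{-1}(1)=\{1-\tfrac1p,\,1\}.
\end{equation}
Indeed, its first conjunct is $1$ iff $y\le1-\frac1p$ or $y=1$, and its second is $1$ iff $y\ge1-\frac1p$.

For a polyhedron $P$, let $P^a$ be the union of all anchored polytopes contained in $P$. An integer point $b\in P$ belongs to $P^a$. We write $K(P,b)$ for the connected component of $P^a$ containing it. The next lemma is essentially contained in \cite{J1,Cabrer}. We prove it in the form we need.

\begin{lemma}\label{lem:geo}
Let $P$ be the union of polytopes $C_1,\dots,C_r$.
\begin{enumerate}
\item $P^a$ is the union of those $C_i$ which are anchored.
\item If $\eta\colon[0,1]^m\to P$ is a $\Z$-map, its image lies in $K(P,\eta(\one))$.
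\item Let $b\in P$ be an integer point, and let $v_1,\dots,v_n$ be rational points of $K(P,b)$, not necessarily distinct. Then there are a $\Z$-map $f\colon[0,1]\to P$ and distinct rationals $t_1,\dots,t_n\in[0,1)$ with $f(1)=b$ and $f(t_i)=v_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An anchored polytope $C\subseteq P$ is covered by those sets $C\cap C_i$ which have the same dimension as $C$. For such $i$, the affine hull of $C_i$ contains that of $C$.

(2) Cover the cube by finitely many $m$-dimensional polytopes $T$ on each of which $\eta$ agrees with an integer affine map $\eta_T$. The affine hull of $\eta(T)$ contains the integer point $\eta_T(0)$. So the image of $\eta$ is a connected subset of $P^a$.

(3) Two polytopes which meet have a common rational point. By (1), there is thus a sequence of rational points $a_0=b,a_1,\dots,a_N$, with $N\ge1$, in which consecutive terms lie in a common anchored $C_i$. We choose it so that $v_1,\dots,v_n$ occur at distinct positive indices.

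The affine hull of an anchored polytope is $z+V$, with $z$ an integer point and $V$ a rational subspace. Hence the polytope meets $z+\frac1q(V\cap\Z^Y)$ for every sufficiently large prime $q$. By inserting such points, we may assume that the denominators $e_i$ of the $a_i$ satisfy $\gcd(e_i,e_{i+1})=1$. Put $e_{N+1}=1$.

We choose fractions $s_i=c_i/d_i$ with $0/1=s_0<s_1<\dots<s_N<1$ and
\[
c_{i+1}d_i-c_id_{i+1}=1,\qquad e_i\mid d_i,\qquad \gcd(d_i,e_{i+1})=1.
\]
Given $s_i$, we require of $d_{i+1}$ that
\begin{itemize}
\item $c_id_{i+1}\equiv-1\pmod{d_i}$ and $d_{i+1}\equiv0\pmod{e_{i+1}}$;
\item $d_{i+1}\equiv1\pmod q$ for each prime $q$ dividing $e_{i+2}$ but not $d_i$.
\end{itemize}
The moduli are pairwise coprime, so there are arbitrarily large solutions. The first congruence determines $c_{i+1}$, and it also makes $d_{i+1}$ prime to $d_i$. Hence $\gcd(d_{i+1},e_{i+2})=1$. Since $s_{i+1}-s_i=1/(d_id_{i+1})$, a large solution gives $s_{i+1}<1$.

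Let $g\colon[0,s_N]\to P$ send $s_i$ to $a_i$ and be affine in between. If $g(t)=\alpha t+\beta$ on $[s_i,s_{i+1}]$, then $\alpha c_j+\beta d_j=d_ja_j$ is an integer vector for $j=i,i+1$. These two equations have determinant $\pm1$, so $\alpha$ and $\beta$ are integer vectors. Finally,
\[
\rho(t):=\max\big(0,\min(t,\ c_N-(d_N-1)t)\big)
\]
is a McNaughton function retracting $[0,1]$ onto $[0,s_N]$. The map $f(t):=g(\rho(1-t))$ has $f(1-s_i)=a_i$, as required.
\end{proof}

\section{Unifiers and admissible rules}\label{sec:main}

In this section we first decompose solutions in $\m S$ into layers. We then determine which solutions come from unifiers, and use the answer to obtain a basis and a decision procedure.

\subsection{Solutions, level by level}
Let $l\ge1$, and let $w$ be a valuation in $\m S$ each of whose values is $1$ or has level less than $l$. For $t\colon\tp(w)\to S_l$, let $w[t]$ agree with $t$ on $\tp(w)$ and with $w$ elsewhere. Thus $w[t]$ changes $w$ only inside the fibre of $\tr_{l-1}$ over $1$.

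\begin{lemma}\label{lem:ext}
Let $w$ be as above and let $\psi$ be a formula.
\begin{enumerate}
\item If $w(\psi)\ne1$, then $w[t](\psi)=w(\psi)$ for all $t$.
\item If $w(\psi)=1$, there is a positive formula $\psi^w$ in the variables $\tp(w)$ such that $w[t](\psi)=t(\psi^w)$ for all $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\psi$. For an atom with $w(\psi)=1$ take $\psi^w=\psi$. Let $\psi=\alpha*\beta$ with $*\in\{\cdot,\to\}$. If $w(\alpha)=w(\beta)=1$, take $\psi^w=\alpha^w*\beta^w$.

Otherwise, one of $\alpha,\beta$ keeps under $w[t]$ its old value, which has level less than $l$. The other keeps its old value too, or moves from $1$ to an element of $S_l$. By \eqref{eq:sum}, such a move does not affect the value of $\psi$. So $w[t](\psi)=w(\psi)$, and if this value is $1$ we take $\psi^w=1$.
\end{proof}

Consequently, we can vary one level of a valuation continuously while keeping the lower levels fixed.

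\begin{lemma}\label{lem:def}
Let $v$ be a valuation of finitely many variables in $\m S$, and let $l\in\N$. There are valuations $v_t$, indexed by the points $t$ of a cube, with $v_{t^*}=\tr_l\circ v$ for some $t^*$, such that for every formula $\psi$:
\begin{enumerate}
\item if $\lev v(\psi)<l$, then $v_t(\psi)=v(\psi)$;
\item otherwise $v_t(\psi)=\pr l{g_\psi(t)}$ for a McNaughton function $g_\psi$.
\end{enumerate}
If $l=0$, then $g_\psi$ is the term function of $\psi$. If $l\ge1$, then $g_\psi(\one)=1$.
\end{lemma}
\begin{proof}
For $l=0$ take $v_t=\pr0t$. For $l\ge1$ put $w=\tr_{l-1}\circ v$ and $v_t=w[\pr lt]$, and apply Lemma~\ref{lem:ext}.
\end{proof}

Now fix a system $E$ over $X$. For $Y\subseteq X$, form a new system as follows. Discard the equations whose left-hand side is not in $Y$. In each remaining equation, replace the right-hand side by $1$ if it contains a variable outside $Y$. Let $P_Y\subseteq[0,1]^Y$ be the polyhedron of solutions of this system in $[0,1]$. Thus $P_X$ is the set of solutions of $E$ in $[0,1]$. We call its integer points \emph{Boolean solutions}.

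\begin{definition}
A \emph{stack} is a sequence $(u_0,\dots,u_k)$ such that, with $Y_0:=X$ and $Y_{j+1}:=\tp(u_j)$, we have $u_j\in P_{Y_j}$ for all $j\le k$ and $u_j\ne\one$ for $1\le j\le k$. Its \emph{realization} at levels $0=l_0<\dots<l_k$ is the map $w\colon X\to\m S$ given by
\[
w(x)=\pr{l_j}{u_j(x)}\ \text{ for }x\in Y_j\setminus Y_{j+1},\qquad w(x)=1\ \text{ for }x\in Y_{k+1}.
\]
\end{definition}

\begin{lemma}\label{lem:stack}
The solutions of $E$ in $\m S$ are exactly the realizations of stacks, and a solution determines its stack and its levels. In every stack, $\one\in P_{Y_j}$ for $1\le j\le k+1$.
\end{lemma}
\begin{proof}
Let $w$ be a solution as in Lemma~\ref{lem:ext}, and put $Y=\tp(w)$. We claim that
\begin{equation}\label{eq:glue}
w[\pr lu]\text{ is a solution}\quad\text{iff}\quad u\in P_Y.
\end{equation}
Consider an equation $z=r$ of $E$. If $z\notin Y$, it remains true by Lemma~\ref{lem:ext}(1). If $z\in Y$, it is true iff $u(z)=r^w(u)$. By the construction in that lemma, $r^w=r$ when all variables of $r$ are in $Y$, and $r^w=1$ otherwise. This proves \eqref{eq:glue}. Taking $u=\one$ shows that $\one\in P_Y$.

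Now let $w\colon X\to\m S$ be any map. List $0$ and the finite levels occurring in $w$ as $l_0<\dots<l_k$. Then $w$ is obtained by the formula for realizations from a unique sequence $(u_0,\dots,u_k)$. The maps $w_j=\tr_{l_j}\circ w$ satisfy $w_0=\pr0{u_0}$, $w_j=w_{j-1}[\pr{l_j}{u_j}]$ and $w_k=w$. If $w$ is a solution, so are all the $w_j$, and the sequence is a stack by \eqref{eq:glue}. Conversely, if the sequence is a stack, then \eqref{eq:glue} shows inductively that each $w_j$ is a solution.
\end{proof}

\subsection{Characterizing admissibility}
We next single out the stacks that unifiers can produce.

\begin{definition}
Let $b$ be a Boolean solution. A stack $(u_0,\dots,u_k)$ is \emph{anchored at $b$} if
\[
u_0\in K(P_X,b)\qquad\text{and}\qquad u_j\in K(P_{Y_j},\one)\quad\text{for }1\le j\le k.
\]
A solution in $\m S$ is anchored at $b$ if its stack is.
\end{definition}

\begin{lemma}\label{lem:nec}
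Let $\sigma$ be a unifier of $E$, and let $b$ be the Boolean solution obtained from $\sigma$ by giving every variable the value $1$. Then $v\circ\sigma$ is anchored at $b$ for every valuation $v$ in $\m S$.
\end{lemma}
\begin{proof}
Let $v\circ\sigma$ be the realization of $(u_0,\dots,u_k)$ at levels $l_0,\dots,l_k$. Fix $j\le k$ and apply Lemma~\ref{lem:def} with $l=l_j$. Since $Y_j=\{x:\lev v(\sigma x)\ge l_j\}$, we obtain a $\Z$-map $\eta=(g_{\sigma x})_{x\in Y_j}$ with $\eta(t^*)=u_j$. Moreover, $\eta(\one)$ is $b$ if $j=0$ and $\one$ otherwise.

For every $t$, the map $v_t\circ\sigma$ is a solution. It agrees with $v\circ\sigma$ outside $Y_j$ and with $\pr{l_j}{\eta(t)}$ on $Y_j$. By Lemma~\ref{lem:stack}, $\eta(t)\in P_{Y_j}$. Lemma~\ref{lem:geo}(2) now gives $u_j\in K(P_{Y_j},\eta(\one))$.
\end{proof}

For the converse we need a unifier which follows a path in each layer, and which opens the next layer only at one chosen point of that path. The remainders $d_c$ provide the required switch.

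\begin{lemma}\label{lem:suf}
Let $b$ be a Boolean solution, and let $w^1,\dots,w^n$ be solutions in $\m S$ anchored at $b$. Then there are a unifier $\sigma$ of $E$ and valuations $v^1,\dots,v^n$ in $\m S$ with $\tp(v^i\circ\sigma)=\tp(w^i)$ for all $i$.
\end{lemma}
\begin{proof}
Let $(u^i_0,\dots,u^i_{k_i})$ be the stack of $w^i$, with associated sets $Y^i_j$. If a polyhedron contains a point $u$, it contains a rational point $u'$ with $\tp(u')=\tp(u)$. So we may assume that all $u^i_j$ are rational.

By Lemma~\ref{lem:geo}(3), we can choose:
\begin{itemize}
\item a $\Z$-map $f\colon[0,1]\to P_X$ and distinct rationals $t^1_0,\dots,t^n_0<1$ with $f(t^i_0)=u^i_0$;
\item for $1\le j\le k_i$, a $\Z$-map $f^i_j\colon[0,1]\to P_{Y^i_j}$ and a rational $t^i_j<1$ with $f^i_j(1)=\one$ and $f^i_j(t^i_j)=u^i_j$.
\end{itemize}
By Proposition~\ref{prop:mcn}, the coordinates $f^i_{j,x}$ of $f^i_j$ are given by positive formulas. There are also positive formulas $\tau^i_j$ in one variable which take the value $1$ in $[0,1]$ exactly at $t^i_j$ and at $1$. Using variables $z_0,z_1,\dots$, define
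\[
c^i_0:=\dm z_0,\qquad c^i_{j+1}:=\tau^i_j(c^i_j)\to d_{c^i_j}(z_{j+1})\quad(j<k_i),
\]
and
\[
\sigma x:=f_x(\dm z_0)\cdot\prod\big\{f^i_{j,x}(c^i_j):1\le i\le n,\ 1\le j\le k_i,\ x\in Y^i_j\big\}.
\]

Fix a valuation $v$ in $\m S$, and identify formulas with their values under $v$. We claim:
\begin{quote}
$(*)$ If $c^i_j=\pr l{t^i_j}$ for some $l<\lev z_{j+1}$, then $c^i_{j+1}=z_{j+1}$. In all other cases $c^i_{j+1}=1$.
\end{quote}
Indeed, if $\lev z_{j+1}\le\lev c^i_j$, the remainder is $1$ by Lemma~\ref{lem:rel}, and so $c^i_{j+1}=1$. Otherwise $c^i_j=\pr la$ with $a<1$ and $l<\lev z_{j+1}$, and the remainder is $z_{j+1}$. If $a=t^i_j$, the antecedent $\tau^i_j(c^i_j)$ is $1$. If $a\ne t^i_j$, the antecedent has level $l$, so it lies below $z_{j+1}$. This proves $(*)$.

We now show that $v\circ\sigma$ is a solution. Write $\dm z_0=\pr0t$. Since the $t^i_0$ are distinct, $(*)$ shows that there is at most one $i$ such that $c^i_j\ne1$ for some $j\ge1$. If there is none, then $v\circ\sigma=\pr0{f(t)}$, which is a solution.

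Otherwise fix this $i$, and let $m\ge1$ be greatest with $c^i_m\ne1$. By $(*)$ there are levels $0=l_0<\dots<l_m$ such that $c^i_j=\pr{l_j}{t^i_j}$ for $j<m$, and $c^i_m=\pr{l_m}{a}$ for some $a$. All factors of $\sigma x$ belonging to another index $i$, or to an index $j>m$, equal $1$. Hence
\[
\sigma x=\pr{l_j}{u^i_j(x)}\ \text{ for }x\in Y^i_j\setminus Y^i_{j+1},\ j<m,\qquad
\sigma x=\pr{l_m}{f^i_{m,x}(a)}\ \text{ for }x\in Y^i_m .
\]
So $v\circ\sigma$ realizes the stack $(u^i_0,\dots,u^i_{m-1},f^i_m(a))$, with the last entry omitted if it is $\one$. By Lemma~\ref{lem:stack} it is a solution. As $v$ was arbitrary, $\sigma$ is a unifier.

Finally, let $v^i(z_j)=\pr j{t^i_j}$ for $j\le k_i$, and give the other variables the value $1$. By the same calculation, $v^i\circ\sigma$ realizes $(u^i_0,\dots,u^i_{k_i})$. Thus $\tp(v^i\circ\sigma)=Y^i_{k_i+1}=\tp(w^i)$.
\end{proof}

\begin{remark}
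In this proof, $\sigma x\Rightarrow f_x(\dm z_0)$ is a theorem of $\BL$ for every $x$. So $\sigma$ is obtained from the \L ukasiewicz unifier $f$ by moving downwards inside the fibres of $\dm$.
\end{remark}

The two lemmas combine to give our criterion.

\begin{theorem}\label{thm:char}
For a flat rule $E/D$, the following are equivalent:
\begin{enumerate}
\item $E/D$ is not admissible in $\BL$.
\item There is a Boolean solution $b$ such that, for each $x\in D$, some solution $w$ anchored at $b$ has $w(x)\ne1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $\sigma$ is a unifier and that $\sigma x$ is not a theorem for any $x\in D$. Each such $\sigma x$ is refuted by a valuation in $\m S$, so (2) follows from Lemma~\ref{lem:nec}. For the converse, apply Lemma~\ref{lem:suf} to a list containing one solution for each $x\in D$.
\end{proof}

\subsection{Axiomatizing the admissible rules}
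The rules $\NA p$ will eliminate polytopes which are not anchored, and (C) will eliminate the unwanted connected components. We first check that they are admissible.

\begin{lemma}\label{lem:sound}
All the rules in Table~\ref{tab} are admissible in $\BL$.
\end{lemma}
\begin{proof}
For $\NA p$, put $\gamma=\dm_\beta\alpha$. Suppose that $\gamma\vee\chi_p(\beta)$ is a theorem, but $v(\gamma)\ne1$ for some $v$. By Lemma~\ref{lem:rel}, $v(\beta)$ and $v(\gamma)$ have the same finite level $l$. Apply Lemma~\ref{lem:def} at this level. The set $\{t:g_\gamma(t)<1\}$ is nonempty and open in the cube. On it we have $g_\beta\le g_\gamma<1$ and $\chi_p(g_\beta)=1$, so $g_\beta=1-\frac1p$ by \eqref{eq:chi}. But a McNaughton function cannot have a constant non-integer value on a nonempty open set.

Next we show that the only idempotents of $\m F$ are $0$ and $1$. Suppose that $\alpha\to\alpha^2$ is a theorem and that $v(\alpha)$ has finite level $l$. In Lemma~\ref{lem:def}, the function $g_\alpha$ takes only the values $0$ and $1$, and $g_\alpha(t^*)<1$. By continuity, $g_\alpha=0$. Since $g_\alpha(\one)\ne1$, we must have $l=0$. Then \eqref{eq:gliv} shows that $\neg\alpha$ is a theorem.

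This gives (W), because $x\vee\neg x=1$ implies $x=x^2$. It also gives (C): if $\neg\alpha$ were a theorem, the second premise would yield a theorem $\neg((\beta\vee\neg\beta)^3)$, which is classically false. Finally, (Z) expresses the consistency of $\BL$.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $\m A$ be a BL-algebra in which \emph{(C)} and all $\NA p$ hold. Then every admissible single-conclusion rule holds in $\m A$. If \emph{(W)} and \emph{(Z)} hold as well, then every admissible rule holds in $\m A$.
\end{lemma}
\begin{proof}
Let $E/D$ be an admissible flat rule, and let $h$ be a solution of $E$ in $\m A$. Call a set of solutions in $\m S$ \emph{large} if, for some formula $\theta$ in the variables $X$ with $h(\theta)=1$, it contains all solutions $w$ with $w(\theta)=1$. Finite intersections of large sets are large. Moreover, Theorem~\ref{thm:gen} gives:
\begin{quote}
$(\dagger)$ If $w(\psi)=1$ for all $w$ in a large set, then $h(\psi)=1$.
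\end{quote}
We will show that the solutions anchored at some Boolean solution form a large set.

\emph{Step 1: defining the layers by formulas.} Let $Y$ be a set which occurs as $Y_j$, with $1\le j\le k$, in some stack. Then $Y\ne\emptyset$, $x_0\notin Y$ and $\one\in P_Y$. Define
\[
c:=\bigvee(X\setminus Y),\qquad e:=d_c\Big(\bigwedge Y\Big),\qquad s_y:=\dm_e\,y\quad(y\in Y).
\]
Let $w$ realize $(u_0,\dots,u_k)$ at levels $l_0,\dots,l_k$. By Lemma~\ref{lem:rel}, $w(e)\ne1$ iff the least level that $w$ takes on $Y$ is finite and exceeds all its levels outside $Y$. This happens iff $Y=Y_j$ for some $1\le j\le k$.

In that case $w(s_y)=\pr{l_j}{u_j(y)}$ for all $y\in Y$, and we put $u^Y(w):=u_j$. Otherwise all $w(s_y)$ equal $1$, and we put $u^Y(w):=\one$. In both cases $u^Y(w)\in P_Y$. Also, there is $l\ge1$ such that $w(g(\bar s))=\pr l{g(u^Y(w))}$ for every positive formula $g$.

\emph{Step 2: removing polytopes which are not anchored.} Suppose that $\{w:u^Y(w)\in Q\cup C\}$ is large, where $Q$ is a polyhedron containing $\one$ and $C$ is a nonempty polytope which is not anchored. By Proposition~\ref{prop:mcn}, there are a prime $p$ and positive formulas $g,g'$ with $g^{-1}(1)=Q$ and $g'=1-\frac1p$ on $C$. Put $\alpha=g(\bar s)$ and $\beta=g'(\bar s)$.

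Under every solution, $\dm_\beta\alpha$ has the same value as $\alpha\vee\beta$. So $\dm_\beta\alpha\vee\chi_p(\beta)$ equals $1$ on our large set. By $(\dagger)$ and $\NA p$, we get $h(\dm_\beta\alpha)=1$. If a solution $w$ satisfies $\dm_\beta\alpha$ and $u^Y(w)\in C$, then $w(\beta)\ne1$. Hence $w(\alpha)=1$, that is, $u^Y(w)\in Q$. Therefore $\{w:u^Y(w)\in Q\}$ is large.

Repeating this finitely many times, we see by Lemma~\ref{lem:geo}(1) that $\{w:u^Y(w)\in P_Y^a\}$ is large.

\emph{Step 3: removing components.} Let $g$ be a positive formula which is $1$ on $K(P_Y,\one)$ and $0$ on the other components of $P^a_Y$. Put $\alpha=g(\bar s)$. On the large set from Step 2, the value of $\alpha$ is $1$ or $\pr l0$ with $l\ge1$. So both $\alpha\to\alpha^2$ and $\dm\alpha$ equal $1$ there. By $(\dagger)$ and (C), $h(\alpha)=1$. Hence $\{w:u^Y(w)\in K(P_Y,\one)\}$ is large.

\emph{Step 4: the bottom layer.} Now let $s_x:=\dm x$ for $x\in X$. Then $w(g(\bar s))=\pr0{g(u_0)}$ for every formula $g$, where $u_0$ is the first entry of the stack of $w$. As positivity is no longer needed, Step 2 applies without the assumption $\one\in Q$. It shows that $\{w:u_0\in P_X^a\}$ is large.

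Let $K_1,\dots,K_r$ be the components of $P_X^a$ containing integer points, and let $K'$ be the union of the others. Choose $g$ equal to $1$ on $K_1\cup\dots\cup K_r$ and to $0$ on $K'$. Choose $g'$ mapping $K'$ into $[\frac13,\frac23]$. With $x:=g(\bar s)$ and $y:=g'(\bar s)$, both premises of (C) equal $1$ whenever $u_0\in P^a_X$. So $h(g(\bar s))=1$, and $\{w:u_0\in K_1\cup\dots\cup K_r\}$ is large.

\emph{Step 5: conclusion.} Intersect the finitely many large sets obtained in Steps 3 and 4. The result is a large set $W$ of solutions, each anchored at some Boolean solution. If $D=\{x\}$, Theorem~\ref{thm:char} gives $w(x)=1$ for all $w\in W$. So $h(x)=1$ by $(\dagger)$.

Suppose now that (W) and (Z) hold in $\m A$, and let $D$ be arbitrary. Let $\alpha_i=g_i(\bar s)$, where $g_i$ is $1$ on $K_i$ and $0$ on the other $K_j$. On $W$, each $\alpha_i\vee\neg\alpha_i$ equals $1$, and so does $\bigvee_i\alpha_i$ (the empty join being $0$). By $(\dagger)$, (W) and (Z), we have $h(\alpha_i)=1$ for some $i$. Choose an integer point $b\in K_i$. The solutions anchored at $b$ then form a large set. By Theorem~\ref{thm:char}, some $x\in D$ equals $1$ under all of them, and $(\dagger)$ gives $h(x)=1$.
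\end{proof}

\begin{lemma}\label{lem:indep}
For each of the rules \emph{(C)} and $\NA p$, there is a BL-algebra in which that rule fails and all the others among them hold.
\end{lemma}
\begin{proof}
In the subalgebra $\{0,\pr10,1\}$ of $\m S$, rule (C) fails at $x=\pr10$. In this chain $\chi_p(y)=1$ implies $y=1$, and hence $\dm_yx=1$. So every $\NA p$ holds.

For a prime $p$, let $\m A_p$ be the algebra of restrictions of McNaughton functions to
\[
T=\big([0,1]\times\{0\}\big)\cup\big(\{1-\tfrac1p\}\times[0,1]\big).
\]
Here $\dm_yx=x\vee y$. Rule $\NA p$ fails when $y$ is the first coordinate and $x$ is the negation of the second.

Suppose that $\NA q$ fails in $\m A_p$. Then some $y$ has the constant value $1-\frac1q$ on a nonempty open subset of $T$. This subset contains a segment on which $y$ is affine with integer coefficients. A constant value on such a segment lies in $\frac1p\Z$, so $q=p$.

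Finally, $T$ is connected, so the only idempotents of $\m A_p$ are $0$ and $1$. At the point $(0,0)$, the function $\neg((y\vee\neg y)^3)$ vanishes for every $y$. Hence (C) holds.
\end{proof}

\subsection{Back to the logic: the main results}
We can now answer the two questions from the introduction.

\begin{theorem}\label{thm:basis}
The rules \emph{(C)} and $\NA p$, for $p$ prime, form an independent basis for the admissible single-conclusion rules of $\BL$, and these rules have no finite basis. Adding \emph{(W)} and \emph{(Z)} gives a basis for all admissible rules of $\BL$.
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lem:sound}, \ref{lem:complete} and~\ref{lem:indep}. By compactness, a finite basis would follow from finitely many of the rules (C) and $\NA p$, contrary to independence.
\end{proof}

\begin{theorem}\label{thm:pspace}
Admissibility in $\BL$ is decidable. It is $\mathsf{PSPACE}$-complete, both for single-conclusion rules and for arbitrary rules.
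\end{theorem}
\begin{proof}
By \eqref{eq:gliv}, a rule $\Gamma/\varphi$ is admissible in $\Luk$ iff $\{\dm\gamma:\gamma\in\Gamma\}/\dm\varphi$ is admissible in $\BL$. Admissibility of single-conclusion rules in $\Luk$ is $\mathsf{PSPACE}$-hard \cite{J3}. This gives the lower bound.

For the upper bound, we test condition (2) of Theorem~\ref{thm:char} for a flat rule $E/D$. Each equation defining $P_Y$ splits into at most two linear cases. Choosing one case per equation gives a polytope described by a linear system of polynomial size, which we call a \emph{cell}. The polyhedron $P_Y$ is the union of its cells. The following can be tested in polynomial time \cite{Schrijver}:
\begin{itemize}
\item whether two cells meet, and whether a cell contains a point $u$ with a prescribed set $\tp(u)$, by linear programming;
\item whether a cell is anchored, by computing equations for its affine hull and testing them for an integer solution.
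\end{itemize}

By Lemma~\ref{lem:geo}(1), a point belongs to $K(P_Y,a)$ iff it lies in the last member of a sequence of anchored cells in which the first contains $a$ and consecutive members meet. Such a sequence can be guessed one cell at a time. So nondeterministic polynomial space suffices to check, for given $Y$, $a$ and $Y'$, that some $u\in K(P_Y,a)$ has $\tp(u)=Y'$.

Given $b$ and $x\in D$, we guess in turn the sets $Y_1\supsetneq Y_2\supsetneq\cdots$ of a stack anchored at $b$. We verify each step in the way just described, and accept on reaching a set which omits $x$. By Savitch's theorem this test is in $\mathsf{PSPACE}$. It remains to run through all Boolean solutions $b$ and all $x\in D$, reusing space.
\end{proof}

Since rules are universal clauses, we obtain the following.

\begin{corollary}
The universal theory of the free BL-algebra on countably many generators is decidable.
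\end{corollary}

\section{Some further considerations}\label{sec:further}

We now compare the result with its \L ukasiewicz counterpart, and then return to the connexive setting which suggested the method.

\subsection{On the comparison with \L ukasiewicz logic}
By \eqref{eq:gliv}, the image of $\dm$ on $\m F$ is a subalgebra isomorphic to the free algebra for $\Luk$. So every rule admissible in $\BL$ is admissible in $\Luk$. The converse fails already for $\dm x/x$. The next example shows that it also fails for a rule of the kind used in \cite{J2}, and explains why $\NA p$ has $\dm_yx$ in place of $x$.

\begin{example}\label{ex:jump}
Let $\kappa(y):=(y\to\neg y)\wedge(\neg y\to y)$, which equals $1$ in $[0,1]$ only at $\frac12$. The rule $x\vee\kappa(y)\,/\,x$ is admissible in $\Luk$, since no McNaughton function equals $\frac12$ on a nonempty open set. In $\BL$, substitute
\[
y:=\dm z_0,\qquad x:=\kappa(\dm z_0)\to d_0(z_1).
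\]
Whenever $\kappa(\dm z_0)\ne1$ in $\m S$, this element has level $0$, and so $x=1$. The premise therefore becomes a theorem. The conclusion fails at $z_0=\pr0{\frac12}$ and $z_1=\pr10$.
\end{example}

\subsection{On the least connexive extension}
It is shown in \cite{FS} that, in the presence of weakening, $\Rightarrow$ satisfies the theses of Aristotle and Boethius exactly when $x\wedge\neg x=0$. The least extension of $\BL$ in which it does so is therefore the strict basic logic $\SBL=\BL+\neg(x\wedge\neg x)$.

An element of a chain for $\SBL$ is either $0$ or has negation $0$, so $\dm x\vee\neg x$ is a theorem of $\SBL$. The elements of $\m S$ satisfying this formula form the subalgebra $\m S'=\{0\}\cup S_1$. By Theorem~\ref{thm:gen}, $\SBL$ is thus the logic of $\m S'$. Given a rule $\Gamma/\varphi$, let $\Gamma^s$ consist of $\Gamma$ and the formulas $\dm x\vee\neg x$, for all variables $x$ of the rule.

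\begin{proposition}\label{prop:sbl}
A rule $\Gamma/\varphi$ is admissible in $\SBL$ iff $\Gamma^s/\varphi$ is admissible in $\BL$.
\end{proposition}
\begin{proof}
Let $\sigma$ unify $\Gamma$ in $\SBL$, and let $v$ be a valuation in $\m S'$ with $v(\sigma\varphi)\ne1$. Put $\pi z=0$ if $v(z)=0$, and $\pi z=d_0(z)$ otherwise. Under any valuation in $\m S$, the formulas $\pi z$ take values in $\m S'$. So $\pi\circ\sigma$ unifies $\Gamma^s$ in $\BL$. Since $v\circ\pi=v$, it does not turn $\varphi$ into a theorem.

Conversely, let $\sigma$ unify $\Gamma^s$ in $\BL$, and let $v(\sigma\varphi)\ne1$ in $\m S$. Put $w=\dm\circ v$. For each variable $x$ of the rule, $w(\sigma x)$ is $0$ or $1$. In the first case let $\sigma'x=0$. In the second, obtain $\sigma'x$ from the formula $(\sigma x)^w$ of Lemma~\ref{lem:ext} by replacing each variable $z$ with $d_0(z)$.

For every valuation $v'$ in $\m S$ we then have $v'\circ\sigma'=w[t]\circ\sigma$, where $t(z)=v'(d_0(z))$. Hence $\sigma'$ unifies $\Gamma$. Let $v'$ agree with $v$ on $\tp(w)$ and be $1$ elsewhere. Then $v'$ takes values in $\m S'$ and $w[t]=v$. So $\sigma'\varphi$ is not a theorem of $\SBL$.
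\end{proof}

\begin{corollary}
Admissibility of single-conclusion rules in $\SBL$ is in $\mathsf{PSPACE}$, and the rules \emph{(C)} and $\NA p$ form a basis for the admissible ones over $\SBL$.
\end{corollary}
\begin{proof}
The first claim follows from Proposition~\ref{prop:sbl} and Theorem~\ref{thm:pspace}. Adding premises preserves admissibility, so (C) and $\NA p$ are admissible in $\SBL$ by the same proposition. If $\Gamma/\varphi$ is admissible in $\SBL$, then $\Gamma^s/\varphi$ follows from these rules by Theorem~\ref{thm:basis}. Its additional premises are theorems of $\SBL$.
\end{proof}

\section{Conclusion and further research}\label{sec:concl}

We have shown that admissibility in $\BL$ is $\mathsf{PSPACE}$-complete and have given an explicit basis of admissible rules. Both results rest on separating an element from its double negation, relative to each level of an ordinal sum. Within a level, unifiers are constrained by continuity and integrality, as they are in \L ukasiewicz logic. Between levels, the remainders $d_c$ allow arbitrary switching at rational points. We close with some questions which our argument does not answer.
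\begin{itemize}
\item Is admissibility decidable in every finitely axiomatizable extension of $\BL$? In general the components available at one level depend on those used below it, so Lemma~\ref{lem:suf} would have to be refined.
\item The same question arises for commutative GBL-algebras, where components are arranged along a poset. An answer should combine our rules with the intuitionistic ones of \cite{Iemhoff}.
\item Can the method be adapted to monoidal t-norm logic, or to the least connexive extension of $\mathbf{FL}_{\mathbf{ew}}$ identified in \cite{FS}? For these logics we know of no substitute for the chain $\m S$ with a comparable description of term functions.
\end{itemize}

\end{document}
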